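\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{\mathbb C}
\def\HH{\mathbb H}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\Cut{\mathcal S}
\def\SL{SL(2,\mathbb C)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ax}{Ax}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Primitive stability and the $BQ$-condition]{A short proof that primitive stability and Bowditch's $BQ$-condition are equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lee--Xu and Series that an $\SL$ representation of the free group of rank two is primitive stable exactly when it satisfies Bowditch's $BQ$-condition. The main step is a trace inequality for two matrices which forces all positive words in them to grow exponentially. The proof uses no hyperbolic trigonometry and assumes nothing from the theory of Markoff maps. We also recover the fact that both conditions are strictly stronger than the bounded intersection property.
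\end{abstract}

\maketitle

\section{Introduction}

This note concerns two ways of asking that a representation $\rho\colon F_2=\langle a,b\rangle\to\SL$ behave well on primitive elements. They are Minsky's primitive stability $PS$~\cite{Minsky}, and the $BQ$-condition of Bowditch~\cite{Bow} and Tan, Wong and Zhang~\cite{TWZ}. Lee and Xu~\cite{LX} and, independently, Series~\cite{Ser1} proved that the two are equivalent, and compared them with a third condition, the bounded intersection property $BIP$. Our purpose is to derive these results directly from the definitions, which we now recall.

An element of $F_2$ is \emph{primitive} if it belongs to a generator pair. We write $\|g\|$ for the length of $g$ as a reduced word in $a^{\pm1},b^{\pm1}$. A word is \emph{cyclically shortest} if all its cyclic permutations are reduced. Capital letters denote images under $\rho$, so that $U=\rho(u)$. A matrix $U\in\SL$ is \emph{loxodromic} if $\Tr U\notin[-2,2]$, or equivalently if it has an eigenvalue of modulus greater than $1$.

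\subsection{The condition $PS$}

Let $d$ be the metric on $\HH^3$ and let $O\in\HH^3$ be the point fixed by $SU(2)$. By the singular value decomposition,
\begin{equation}\label{norm}
d(O,XO)=2\log\|X\|_{\rm op}\qquad\text{for } X\in\SL,
\end{equation}
where $\|X\|_{\rm op}$ is the Euclidean operator norm.

If $w$ is cyclically shortest, the word $\cdots www\cdots$ describes a line through the identity in the Cayley graph of $F_2$. Send each vertex $g$ of this line to $\rho(g)O$ and join consecutive images by geodesic segments, each traversed in unit time. The result is the \emph{broken geodesic} of $w$.

\begin{definition}
The representation $\rho$ is \emph{primitive stable} if the broken geodesics of all cyclically shortest primitive words are quasigeodesics with the same constants.
\end{definition}

The segments have bounded length, so only the lower quasigeodesic bound is at issue. Thus $PS$ means that there are $K,\epsilon>0$ such that
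\begin{equation}\label{ps}
d(O,\rho(g)O)\ge K^{-1}\|g\|-\epsilon
\end{equation}
whenever $g$ is a finite subword of $\cdots www\cdots$ for a cyclically shortest primitive $w$. Using another basepoint would only alter $\epsilon$.

\subsection{The condition $BQ$}

\begin{definition}
The representation $\rho$ satisfies the \emph{$BQ$-condition} if it is irreducible, $\rho(w)$ is loxodromic for every primitive $w$, and only finitely many conjugacy classes of primitive elements $w$ have $|\Tr\rho(w)|\le2$.
\end{definition}

We write $\B$ for the set of such representations. The definition makes no reference to the generators $(a,b)$.

\subsection{The condition $BIP$}

For a generator pair $(u,v)$, let $\E(U,V)$ be the complete geodesic perpendicular to both of the axes $\Ax U$ and $\Ax V$. A \emph{palindrome} in $(u,v)$ is a reduced word in $u^{\pm1},v^{\pm1}$ which equals its own reversal. The \emph{basic pairs} are $(a,b)$, $(a,ab)$ and $(b,ab)$.

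\begin{definition}
The representation $\rho$ has the \emph{bounded intersection property} if there is $D>0$ such that, for each basic pair $(u,v)$ and each primitive palindrome $w$ in $(u,v)$, the axis $\Ax W$ meets $\E(U,V)$ within distance $D$ of $O$.
\end{definition}

\subsection{The main result}

We prove the main theorem of~\cite{Ser1}.

\begin{introthm}\label{main}
A representation $\rho\colon F_2\to\SL$ satisfies $BQ$ if and only if it satisfies $PS$. Each of these conditions implies $BIP$, while $BIP$ implies neither.
\end{introthm}

The substance is the implication from $BQ$ to $PS$. Lupi~\cite{Lupi} proved it for real representations. The most concise general proof we know is Series' revised account~\cite{Ser2}, which incorporates the method of~\cite{LX}. It takes Fibonacci growth of traces and the finite attracting subtree from~\cite{Bow,TWZ}, and compares two orientations of the Farey tree. It then uses amplitudes of right angled hexagons to control angles and produce nested half spaces. Versions of the theorem for other target groups are due to Schlich~\cite{Sch1,Sch2} and Fl\'echelles~\cite{Fle}.

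Here we work instead with one number, the \emph{excess}
\[
\Delta(U,V)=|\Tr UV|-|\Tr U|-|\Tr V|.
\]
Under the $BQ$-condition, the excess tends to infinity along every branch of the Farey tree (Proposition~\ref{escape}). On the other hand, if $U$ is loxodromic, the pair $(U,V)$ is irreducible, and
\begin{equation}\label{test}
\Delta(U,V)>2+3\,\bigl|\Tr[U,V]-2\bigr|^{1/2},
\end{equation}
then all positive words in $U,V$ grow exponentially (Proposition~\ref{cone}). The right side of~\eqref{test} is constant on the tree, so K\"onig's lemma completes the proof. Apart from that lemma and standard facts about $2\times2$ matrices, the only result quoted in proving the equivalence is Nielsen's Theorem~\ref{nielsen}. For $BIP$ we also quote the stability of quasigeodesics.

Several of the ideas come from earlier work. The reduction to positive words in finitely many generator pairs is used in~\cite{LX,Ser1,Ser2}. The idea of controlling a pair through the invariance of its commutator trace is that of Lee and Xu. Section~\ref{branch} condenses, for a single branch, trace arguments of Bowditch and of Tan, Wong and Zhang; compare Lemmas 3.11, 3.17 and 3.20 of~\cite{TWZ}. Invariant cones are a standard way to prove growth of matrix products. For pairs of real matrices, Avila, Bochi and Yoccoz~\cite{ABY} combine them with the same tree of Nielsen moves. The easy implications and the example follow~\cite{Lupi,Ser1,Ser2}. What appears to be new is the criterion~\eqref{test}, and the observation that it need only be checked one branch at a time, with no uniform estimates.

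Section~\ref{farey} sets up the tree, and Section~\ref{branch} studies the excess along a branch. Section~\ref{easy} contains the consequences of $PS$. In Section~\ref{bounds} we prove the criterion and complete the proof of Theorem~\ref{main}.

\section{Primitive elements, the Farey tree and traces}\label{farey}

\subsection{Christoffel pairs}

Form two rooted binary trees of generator pairs, with roots $(a,b)$ and $(a,b^{-1})$, by giving each pair $(u,v)$ the two children
\[
(u,uv)\qquad\text{and}\qquad(uv,v).
\]
These are the two halves of the Farey tree. We call the pairs which occur \emph{Christoffel pairs} and their members \emph{Christoffel words}. A \emph{branch} is an infinite sequence of pairs, starting at a root, in which each pair is followed by one of its children.

A \emph{positive word} in $(u,v)$ is a product of copies of $u$ and $v$. The members of any descendant of $(u,v)$ are positive words in $(u,v)$. In particular, a positive word in a Christoffel pair is also a positive word in its root. It therefore involves no cancellation and is cyclically shortest.

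We use the following classical result; see also~\cite[Corollary 3.2]{OZ}.

\begin{theorem}[Nielsen~\cite{Nie}]\label{nielsen}
Two primitive elements of $F_2$ with the same image in the abelianisation $\ZZ^2$ are conjugate.
\end{theorem}

\begin{lemma}\label{words}
Up to sign, every coprime pair in $\ZZ^2$ is the image of a Christoffel word. Every cyclically shortest primitive word is a cyclic permutation of a Christoffel word or of its inverse.
\end{lemma}

\begin{proof}
Up to sign, a given coprime vector has non-negative coordinates in the basis of $\ZZ^2$ defined by one of the roots. If it has positive coordinates $(m,n)$ with respect to some pair, then its coordinates with respect to the two children are $(m-n,n)$ and $(m,n-m)$. One of these is non-negative and has smaller sum. Repeating, we reach $(1,0)$ or $(0,1)$, which proves the first claim.

A primitive element has coprime image in $\ZZ^2$, and conjugate cyclically shortest words are cyclic permutations of each other. So the second claim follows from Theorem~\ref{nielsen}.
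\end{proof}

\subsection{Traces}

Let $U,V\in\SL$, let $x,y,z$ be the traces of $U,V,UV$, and write $[U,V]=UVU^{-1}V^{-1}$. We need the standard identities
\begin{gather}
\Tr U^2V=xz-y,\qquad \Tr UV^2=yz-x,\label{edge}\\
\Tr[U,V]=x^2+y^2+z^2-xyz-2.\label{vertex}
\end{gather}
Now $[u,uv]=u[u,v]u^{-1}$ and $[uv,v]=[u,v]$, while $[a,b^{-1}]=b^{-1}[a,b]^{-1}b$. Hence
\begin{equation}\label{invariant}
\Tr[U,V]=\Tr[A,B]\qquad\text{for every Christoffel pair }(u,v).
\end{equation}

\begin{lemma}\label{normal}
Suppose that $U,V\in\SL$ have no common eigenvector and that $U$ is loxodromic. After a simultaneous conjugation,
\[
U=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
V=\begin{pmatrix}p&q\\q&s\end{pmatrix},\qquad |\lambda|>1,\quad q\ne0.
\]
Moreover $\Tr[U,V]-2=-(\lambda-\lambda^{-1})^2q^2\neq0$.
\end{lemma}

\begin{proof}
Diagonalise $U$. Both off-diagonal entries of $V$ are non-zero, so conjugation by a suitable diagonal matrix makes them equal. Multiplying out gives $\Tr[U,V]=2ps-(\lambda^2+\lambda^{-2})q^2$, and $ps=1+q^2$.
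\end{proof}

If $\rho\in\B$, the lemma applies to the image of every generator pair.

\section{The Bowditch condition along a branch}\label{branch}

\begin{proposition}\label{escape}
If $\rho\in\B$, then $\Delta(U,V)\to+\infty$ as $(u,v)$ runs along any branch.
\end{proposition}

\begin{proof}
Each step along the branch keeps one entry of the pair and replaces the other by the product. There are two cases.

\medskip
\noindent\emph{Case 1: from some pair on, one entry is never replaced.}
Call this entry $u$, and call the other entry of that pair $v$. After $n$ further steps the other entry is $u^nv$ or $vu^n$. In the notation of Lemma~\ref{normal}, its trace is
\[
t_n=p\lambda^n+s\lambda^{-n}.
\]
These words are primitive and cyclically shortest, and have distinct lengths, so no two are conjugate. By the $BQ$-condition $t_n$ cannot tend to $0$, and so $p\ne0$. The excess is therefore
\[
|t_{n+1}|-|t_n|-|\Tr U|=|p|\,(|\lambda|-1)\,|\lambda|^n+O(1),
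\]
which tends to $+\infty$.

\medskip
\noindent\emph{Case 2: each entry is replaced infinitely often.}
For the $n$th pair, let $x_n$ be the trace of the entry which is kept at the next step, $y_n$ the trace of the entry which is replaced, and $z_n$ the trace of their product. Then $x_{n+1},y_{n+1}$ are $x_n,z_n$ in some order, and~\eqref{edge} gives
\begin{equation}\label{rec}
y_n+z_{n+1}=x_nz_n=x_{n+1}y_{n+1}.
\end{equation}
The lengths of both entries tend to infinity. By the $BQ$-condition we may therefore discard finitely many pairs and assume that $|x_n|,|y_n|,|z_n|>2$ for all $n$.

We claim that for some $n$,
\begin{equation}\label{up}
|z_n|\ge\tfrac12|x_ny_n|.
\end{equation}
Suppose not. Then~\eqref{rec} gives $|y_n|\ge|x_{n+1}y_{n+1}|-|z_{n+1}|>|z_{n+1}|$ for all $n$. The positive numbers $\sigma_n=|x_n|+|y_n|+|z_n|$ satisfy
\[
\sigma_n-\sigma_{n+1}=|y_n|-|z_{n+1}|>0.
\]
Hence they are bounded, and $|y_n|-|z_{n+1}|\to0$. Let $(x,y,z)$ be the limit of a subsequence of $(x_n,y_n,z_n)$, so that $|x|,|y|,|z|\ge2$. By~\eqref{rec} we have $y_{n-1}=x_ny_n-z_n$ and $z_{n+1}=x_nz_n-y_n$. Passing to the limit,
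\[
|xy-z|=|z|\qquad\text{and}\qquad|xz-y|=|y|.
\]
Thus $xy/z$ and $xz/y$ both lie on the circle $|\zeta-1|=1$. Every point of this circle other than $2$ has modulus less than $2$. But the product of our two numbers is $x^2$, of modulus at least $4$, so both are equal to $2$. It follows that $x^2=4$ and $xyz=2z^2=2y^2$. By~\eqref{vertex}, \eqref{invariant} and continuity,
\[
\Tr[A,B]=x^2+y^2+z^2-xyz-2=2.
\]
This contradicts Lemma~\ref{normal} and proves the claim.

If~\eqref{up} holds for $n$, then $|y_n|<|z_n|<\frac12|x_nz_n|$. So by~\eqref{rec},
\[
|z_{n+1}|\ge|x_nz_n|-|y_n|\ge\tfrac12|x_nz_n|=\tfrac12|x_{n+1}y_{n+1}|.
\]
Hence~\eqref{up} holds for all $n$ from some $n_0$ on, and from then on each step replaces a trace by one of larger modulus. Put $m=\min\{|x_{n_0}|,|y_{n_0}|\}>2$. For $n\ge n_0$ we have $|x_n|\ge m$, and so $|z_n|\ge\frac m2|y_n|$. Since each entry is replaced infinitely often, both $|x_n|$ and $|y_n|$ tend to infinity. By~\eqref{up} the excess is at least
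\[
\tfrac12|x_ny_n|-|x_n|-|y_n|=\tfrac12(|x_n|-2)(|y_n|-2)-2,
\]
which tends to $+\infty$.
\end{proof}

\section{Primitive stability implies the Bowditch condition and bounded intersection}\label{easy}

\begin{proposition}\label{PSBQ}
If $\rho$ is primitive stable, then $\rho\in\B$.
\end{proposition}

\begin{proof}
Let $w$ be primitive and cyclically shortest, and let $r(W)$ be the spectral radius of $W$. Applying~\eqref{norm} and~\eqref{ps} to $w^n$ gives
\begin{equation}\label{growth}
\log r(W)=\lim_{n\to\infty}\frac{d(O,W^nO)}{2n}\ge\frac{\|w\|}{2K}.
\end{equation}
So $W$ is loxodromic. Also $|\Tr W|\ge r(W)-1>2$ once $\|w\|>2K\log3$, which excludes only finitely many words.

Suppose that $\rho$ were reducible. Then $A$ and $B$ would have a common eigenvector, with eigenvalues $\alpha$ and $\beta$ say. If $w$ has image $(m,n)\in\ZZ^2$, then~\eqref{growth} would give
\[
\bigl|\,m\log|\alpha|+n\log|\beta|\,\bigr|=\log r(W)\ge\frac{|m|+|n|}{2K}.
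\]
By Lemma~\ref{words}, the inequality between the outer terms would hold for all coprime pairs. By homogeneity and continuity it would then hold on all of $\RR^2$. This is impossible, because a linear form on $\RR^2$ has non-zero kernel.
\end{proof}

For the next result we use the stability of quasigeodesics~\cite[Theorem III.H.1.7]{BH}. It says that a quasigeodesic segment in $\HH^3$ lies within Hausdorff distance $R$ of the geodesic segment with the same endpoints, where $R$ depends only on the quasigeodesic constants.

\begin{proposition}\label{PSBIP}
Suppose that $\rho$ is primitive stable. Then the axes of the primitive palindromes in $(a,b)$ all meet $\E=\E(A,B)$, and the points of intersection form a bounded set.
\end{proposition}

\begin{proof}
By Proposition~\ref{PSBQ}, $A$ and $B$ are loxodromic with no common fixed point, so $\E$ is well defined. The half turn $J$ about $\E$ conjugates each of the isometries $A,B$ to its inverse. If $w$ is a primitive palindrome, it follows that $J$ conjugates the loxodromic $W$ to $W^{-1}$. So $J$ reverses $\Ax W$, which therefore meets $\E$ at right angles in a point $P$.

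The first and last letters of $w$ agree, so $w$ is cyclically shortest. Its broken geodesic passes through $O$. Hence $O$ is within distance $R$ of the segment from $W^{-n}O$ to $W^nO$, where $R$ is independent of $w$ and $n$. Letting $n\to\infty$ gives $d(O,\Ax W)\le R$. Orthogonal projection onto $\E$ does not increase distances, and it sends all of $\Ax W$ to $P$. Thus $d(O,P)\le d(O,\E)+R$.
\end{proof}

\section{Bounds on positive words}\label{bounds}

\begin{proposition}\label{cone}
Suppose that $U,V\in\SL$ have no common eigenvector, that $U$ is loxodromic, and that~\eqref{test} holds. Then there are $c,c'>0$ such that
\[
d(O,HO)\ge ck-c'
\]
whenever $H$ is a product of $k\ge0$ factors, each equal to $U$ or $V$.
\end{proposition}

\begin{proof}
Conjugation by $T\in\SL$ changes $d(O,HO)$ by at most $2d(O,TO)$, so we may take $U,V$ as in Lemma~\ref{normal}. Put $\delta=|\lambda-\lambda^{-1}|$. Then
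\[
\delta\le|\Tr U|+2\qquad\text{and}\qquad\bigl|\Tr[U,V]-2\bigr|^{1/2}=\delta|q|.
\]
Since $(\lambda-\lambda^{-1})p=\Tr UV-\lambda^{-1}\Tr V$, inequality~\eqref{test} gives
\[
\delta|p|\ge|\Tr UV|-|\Tr V|>|\Tr U|+2+3\delta|q|\ge\delta(1+3|q|).
\]
Therefore
\[
|p|>1+3|q|\qquad\text{and}\qquad|s|=\frac{|1+q^2|}{|p|}\le1+|q|.
\]
For $\xi=(\xi_1,\xi_2)\in\CC^2$ set $N(\xi)=|\xi_1|-|\xi_2|$. Then
\begin{align*}
N(U\xi)&=|\lambda|\,|\xi_1|-|\lambda|^{-1}|\xi_2|\ge|\lambda|\,N(\xi),\\
N(V\xi)&\ge(|p|-|q|)\,|\xi_1|-(|q|+|s|)\,|\xi_2|\ge(1+2|q|)\,N(\xi).
\end{align*}
So $U$ and $V$ preserve the cone $N>0$, and on this cone they multiply $N$ by at least $\theta=\min\{|\lambda|,1+2|q|\}>1$. Taking $\xi=(1,0)$ gives $\|H\|_{\rm op}\ge N(H\xi)\ge\theta^k$. Now apply~\eqref{norm}.
\end{proof}

\begin{theorem}\label{BQPS}
If $\rho\in\B$, then $\rho$ is primitive stable.
\end{theorem}

\begin{proof}
By Proposition~\ref{escape} and~\eqref{invariant}, every branch contains a pair satisfying~\eqref{test}. Cut each branch just after the first such pair. What remains of the two binary trees contains no branch, so it is finite by K\"onig's lemma. We obtain a finite set $\Cut$ of Christoffel pairs, all satisfying~\eqref{test}, which meets every branch.

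Choose $c,c'$ so that Proposition~\ref{cone} holds with these constants for all pairs in $\Cut$. Let $L$ be the greatest length of an entry of a pair in $\Cut$, and let $M=\max\{d(O,AO),d(O,BO)\}$.

We verify~\eqref{ps}. Neither side changes when $g$ is inverted, so by Lemma~\ref{words} we may assume that $w$ is a Christoffel word. Take a branch which reaches a pair containing $w$ and keeps $w$ at every later step. This branch meets $\Cut$ in a pair $(u,v)$. Since $w$ is an entry of a descendant of $(u,v)$, it is a positive word in $(u,v)$.

Thus $\cdots www\cdots$ is a concatenation, without cancellation, of blocks $u$ and $v$. Any finite subword has the form $g=g_1hg_2$, where $h$ consists of $k\ge0$ whole blocks and $\|g_1\|,\|g_2\|\le L$. Then $k\ge\|g\|/L-2$, and
\[
d(O,\rho(g)O)\ge d(O,\rho(h)O)-2LM\ge\frac cL\,\|g\|-(2c+c'+2LM).
\]
The constants do not depend on $w$ or $g$, as required.
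\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{PSBQ} and Theorem~\ref{BQPS} show that $BQ$ and $PS$ are equivalent. The generator pair $(a,b)$ was arbitrary and $BQ$ does not depend on it. So a representation in $\B$ is primitive stable with respect to each of the three basic pairs. Applying Proposition~\ref{PSBIP} to each of them gives $BIP$.

To see that the converse fails we use the example in~\cite{Ser2}. Let
\[
A=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
This representation is irreducible, and $A,B,AB$ act as half turns about three mutually perpendicular lines through $O$. For each basic pair $(u,v)$, the line $\E(U,V)$ is one of these three. A primitive palindrome in $(u,v)$ has odd length, since otherwise both its exponent sums would be even. As $U$ and $V$ act as commuting involutions, the palindrome acts in the same way as its middle letter. Its axis is therefore $\Ax U$ or $\Ax V$, and meets $\E(U,V)$ at $O$. Hence $BIP$ holds. However $\Tr A=0$, so $BQ$ fails, and with it $PS$.
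\end{proof}

\begin{remark}
Two results of~\cite{Bow,TWZ} follow from the argument. First, Theorem~\ref{BQPS} and~\eqref{growth} give Fibonacci growth: for $\rho\in\B$, the quantity $\log|\Tr W|$ is comparable to $\|w\|$ for all but finitely many cyclically shortest primitive $w$. Second, once $\Cut$ has been chosen, the proof of Theorem~\ref{BQPS} uses only that $\Tr[A,B]\ne2$ and that each $(u,v)\in\Cut$ satisfies~\eqref{test} with $U$ loxodromic. These are finitely many open conditions on traces, so $\B$ is open.
\end{remark}

\end{document}
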